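\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\msf}{\mathsf}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cir}{{\circ}}
\newcommand{\dneg}{{\sim}}
\newcommand{\TOP}{\hat{\top}}
\newcommand{\BOT}{\check{\bot}}
\newcommand{\AND}{\mathbin{\hat{\wedge}}}
\newcommand{\OR}{\mathbin{\check{\vee}}}
\newcommand{\CAP}{\mathbin{\hat{\cap}}}
\newcommand{\CUP}{\mathbin{\check{\cup}}}
\newcommand{\IMP}{\mathbin{\check{\rightarrow}}}
\newcommand{\COIMP}{\mathbin{\hat{{>}\mkern-7mu{-}}}}
\newcommand{\NEG}{{\tilde{*}}}
\newcommand{\CIR}{{\tilde{\circ}}}
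\newcommand{\BOX}{{\check{\Box}}}
\newcommand{\DIA}{{\hat{\blacklozenge}}}
\newcommand{\LH}{{\hat{\bullet}_\ell}}
\newcommand{\RH}{{\check{\bullet}_r}}
\newcommand{\To}{\ \Rightarrow\ }
\newcommand{\Iff}{\ \Leftrightarrow\ }

\title{Semi De Morgan logic displayed via finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Greco, Liang, Moshier and Palmigiano on their display calculi for semi De Morgan logic and five of its extensions: soundness, completeness, conservativity, cut elimination and the subformula property. Finite algebras take the place of canonical extensions, and one elementary equivalence between rules and axioms serves for both soundness and completeness.

\medskip
\noindent\textbf{Keywords:} semi De Morgan logic, multi-type display calculus, local finiteness.\\
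\textbf{Math.\ Subject Class 2020:} 03F05, 03G25, 06D30.
\end{abstract}

\section{Introduction}

Semi De Morgan logic describes a negation which obeys one De Morgan law outright and the other up to double negation. Its algebras, due to Sankappanavar \cite{San}, include the De Morgan algebras and the pseudocomplemented distributive lattices. Their duality theory is developed in \cite{Hob,Cel}, their canonical extensions in \cite{Pal}, and Hilbert calculi for them in \cite{MR}.

The proof-theoretic difficulty lies in the axioms with nested negations. Ma and Liang \cite{ML} meet it with a sequent calculus whose rules decompose several connectives at once. Greco, Liang, Moshier and Palmigiano \cite{GLMP17,GLMP} instead factor the negation through a De Morgan algebra, and obtain proper display calculi with two types for the logic and for five of its extensions. The main theorem of \cite{GLMP} establishes soundness, completeness, conservativity, cut elimination and the subformula property for these calculi. Its proof uses canonical extensions, the canonicity of analytic inductive inequalities, the algorithm ALBA \cite{GMPTZ}, a derivation for each translated negation axiom, and a cut elimination metatheorem \cite{FGKPS}. Later work treats arbitrary signatures: see \cite{CGPT} for derivations of axioms, \cite{GJLPT} for semantic cut elimination and finite models, and \cite{DGP} for calculi with higher-level rules.

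The present paper proves the same theorem for the same calculi (Theorem \ref{thm:main}) without this general theory. Two observations account for the saving. First, finitely generated semi De Morgan algebras are finite, and in a finite algebra the adjoints which interpret the structural connectives already exist. Conservativity therefore needs no completion and no canonicity. Second, up to display, the rules for the five extensions mention no adjoints. They can thus be read in any algebra, where each is easily seen to be equivalent to its axiom. One direction gives soundness. The other, applied to the Lindenbaum algebra of the calculus, gives completeness without a derivation of any negation axiom.

The calculi, the heterogeneous algebras and the translation are those of \cite{GLMP}, and the tools we apply to them are classical. The De Morgan algebra attached to a semi De Morgan algebra is Sankappanavar's \cite[Theorem 2.4]{San}. We present it as a Glivenko-style quotient, so that it inherits its lattice laws. Local finiteness follows at once, and we claim no novelty for it. For the reading of display rules as adjunctions and for the passage between structures and formulas, see \cite{Gor,Kra}; a syntactic model is used for a multi-type calculus in \cite{GRMT}. The cut elimination argument is Belnap's \cite{Bel}, written out here in full. Beyond basic definitions we assume only two facts: finitely generated distributive lattices are finite, and a map between complete lattices which preserves all joins (resp.\ meets) has a right (resp.\ left) adjoint.

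\paragraph{Structure of the paper.}
Section \ref{sec:pre} fixes the logics and their algebras. Section \ref{sec:alg} factors the negation and deduces local finiteness. Sections \ref{sec:lang} and \ref{sec:calc} recall the translation and the calculi. Section \ref{sec:prop} states and proves the theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{The logics}

The formulas of the language $\mathcal L$ are built from variables $p$ by $\top,\bot,\wedge,\vee,\neg$. The logic $\msf{SM}$ derives sequents $A\vdash B$. It has the usual axioms and rules of bounded distributive lattices, the rule of contraposition (from $A\vdash B$ infer $\neg B\vdash\neg A$), and the axioms
\begin{gather*}
\neg\top\vdash\bot,\qquad \top\vdash\neg\bot,\qquad \neg A\vdash\neg\neg\neg A,\qquad \neg\neg\neg A\vdash\neg A,\\
\neg A\wedge\neg B\vdash\neg(A\vee B),\qquad \neg\neg A\wedge\neg\neg B\vdash\neg\neg(A\wedge B).
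\end{gather*}
Throughout, $\msf L$ is the extension of $\msf{SM}$ by a fixed, possibly empty, set of the following axioms:
\begin{gather*}
\msf{LQM}:\ A\vdash\neg\neg A,\qquad \msf{UQM}:\ \neg\neg A\vdash A,\\
\msf{DP}:\ \neg A\wedge\neg\neg A\vdash\bot,\qquad
\msf{AP}:\ A\wedge\neg A\vdash\bot,\qquad \msf{WS}:\ \top\vdash\neg A\vee\neg\neg A.
\end{gather*}

\subsection{The algebras}

A \emph{semi De Morgan algebra} (SMA) is a bounded distributive lattice with an operation $'$ such that
\[
\begin{array}{ll@{\qquad}ll}
\text{(S1)}& \bot'=\top,\quad \top'=\bot, & \text{(S2)}& (a\vee b)'=a'\wedge b',\\[2pt]
\text{(S3)}& (a\wedge b)''=a''\wedge b'', & \text{(S4)}& a'''=a'.
\end{array}
\]
An \emph{$\msf L$-algebra} is an SMA which validates the additional axioms of $\msf L$, with $\neg$ read as $'$ and $\vdash$ as $\le$. A \emph{De Morgan algebra} is a bounded distributive lattice $(D,\cap,\cup,1,0)$ with an antitone involution $^*$. It is \emph{Boolean} if it satisfies $\alpha\cap\alpha^*=0$, or equivalently $\alpha\cup\alpha^*=1$. Finite meets and joins always include the empty ones.

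\begin{lemma}\label{lem:lind}
$\msf L$ derives $A\vdash B$ if and only if $A\vdash B$ is valid in all $\msf L$-algebras.
\end{lemma}
\begin{proof}
By (S2), $'$ is antitone, so $\msf L$ is sound. Conversely, interderivability is a congruence on formulas, and the quotient is a bounded distributive lattice ordered by derivability. It is an $\msf L$-algebra, since the halves of (S2) and (S3) which are not axioms follow by contraposition. Evaluate each formula at its own class.
\end{proof}

\section{Multi-type presentation of the algebras}\label{sec:alg}

\subsection{Heterogeneous algebras}

\begin{definition}
A \emph{heterogeneous algebra} $\bH=(\bL,\bD,e,h)$ consists of a bounded distributive lattice $\bL$, a De Morgan algebra $\bD$, a bounded lattice homomorphism $h:\bL\to\bD$, and a map $e:\bD\to\bL$ which preserves finite meets and satisfies $e(0)=\bot$ and $he=\mathrm{id}$. We write $\bH_+$ for $\bL$ equipped with the operation $a':=e(h(a)^*)$.
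\end{definition}

Since $he=\mathrm{id}$, the map $h$ is onto, $e$ is an order embedding, and
\begin{equation}\label{eq:basic}
h(a')=h(a)^*,\qquad a''=eh(a).
\end{equation}

\begin{proposition}\label{prop:rep}
The SMAs are exactly the algebras of the form $\bH_+$.
\end{proposition}
\begin{proof}
In $\bH_+$, the operation $'$ turns finite joins into meets, and $\top'=e(0)=\bot$. By \eqref{eq:basic}, double negation preserves meets, and $a'''=eh(a')=e(h(a)^*)=a'$.

Conversely, in an SMA with lattice reduct $\bL$, let $a\equiv b$ mean $a'=b'$, or equivalently $a''=b''$ by (S4). This relation respects $'$, respects $\vee$ by (S2), and respects $\wedge$ by (S3). Let $h:\bL\to\bD$ be the quotient map and $^*$ the operation induced by $'$. This operation is antitone by (S2), and is an involution because $a''\equiv a$. Put $e(h(a)):=a''$. Then $e$ preserves the bounds by (S1) and binary meets by (S3), and $he=\mathrm{id}$ because $a''\equiv a$. Finally, $e(h(a)^*)=a'''=a'$.
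\end{proof}

Call $\bH$ a \emph{heterogeneous $\msf L$-algebra} if $\bH_+$ is an $\msf L$-algebra. Writing $\alpha=h(a)$, the axioms $\msf{LQM}$, $\msf{UQM}$, $\msf{DP}$, $\msf{AP}$, $\msf{WS}$ become, respectively,
\[
a\le e(\alpha),\qquad e(\alpha)\le a,\qquad e(\alpha^*\cap\alpha)=\bot,\qquad a\wedge e(\alpha^*)=\bot,\qquad e(\alpha^*)\vee e(\alpha)=\top .
\]
Thus $\msf{DP}$ says that $\bD$ is Boolean. Applying $h$ to the last two equations shows that $\msf{AP}$ and $\msf{WS}$ each imply $\msf{DP}$. So these classes of heterogeneous algebras agree with those defined in \cite{GLMP}.

\subsection{Finite heterogeneous algebras}

A heterogeneous algebra is \emph{perfect} if $h$ preserves all meets and joins, $e$ preserves all meets, and both lattices are complete, completely distributive, join-generated by their completely join-irreducible elements, and meet-generated by their completely meet-irreducible elements. Every finite heterogeneous algebra is perfect.

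\begin{proposition}\label{prop:fin}
If $\bH_+$ is finitely generated, then $\bH$ is finite.
\end{proposition}
\begin{proof}
Let $G$ be a finite generating set. The bounded sublattice $D_0$ of $\bD$ generated by the elements $h(g)$ and $h(g)^*$, for $g\in G$, is finite and closed under $^*$. The bounded sublattice $L_0$ of $\bL$ generated by $G$ and $e(D_0)$ is also finite. Since $h$ maps these generators into $D_0$, it maps $L_0$ into $D_0$. Hence $a'=e(h(a)^*)\in L_0$ for every $a\in L_0$. So $L_0$ is all of $\bL$, and $\bD=h(\bL)$ is finite too.
\end{proof}

\section{Multi-type presentation of the logics}\label{sec:lang}

The multi-type language has formulas of two types:
\begin{align*}
\msf{DL}:\quad A&::=p\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid\Box\alpha,\\
\msf{K}:\quad \alpha&::=1\mid 0\mid\alpha\cap\alpha\mid\alpha\cup\alpha\mid\dneg\alpha\mid\cir A.
\end{align*}
They take values in $\bL$ and $\bD$ respectively, with $\Box,\cir,\dneg$ interpreted by $e,h,{}^*$. The translation $A^\tau$ of an $\mathcal L$-formula $A$ replaces each $\neg$ by $\Box\dneg\cir$. By construction, $A^\tau$ has the same value in $\bH$ as $A$ has in $\bH_+$.

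\begin{proposition}\label{prop:sem}
For $\mathcal L$-formulas $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\msf L$ derives $A\vdash B$;
\item[(b)] $A^\tau\vdash B^\tau$ is valid in all heterogeneous $\msf L$-algebras;
\item[(c)] $A^\tau\vdash B^\tau$ is valid in all finite heterogeneous $\msf L$-algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lind}, (a) implies (b), which implies (c). If (a) fails, then $A\vdash B$ fails in some $\msf L$-algebra, and hence in the subalgebra generated by the values of its variables. By Propositions \ref{prop:rep} and \ref{prop:fin}, this subalgebra is $\bH_+$ for a finite $\bH$. So (c) fails.
\end{proof}

\section{The display calculi}\label{sec:calc}

We recall the calculi of \cite{GLMP}.\footnote{We use the same two symbols for the residuals in both types. We also correct evident misprints of the arXiv version in the left associativity rules and in the right rule for $\cir$. The rule DP below is called $\mathrm{res}_{\msf B}$ there.}

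\subsection{Language}

The \emph{structures} of types $\msf{DL}$ and $\msf K$ are, respectively,
\begin{align*}
X&::=A\mid\TOP\mid\BOT\mid X\AND X\mid X\OR X\mid X\IMP X\mid X\COIMP X\mid\BOX\Gamma\mid\LH\Gamma\mid\RH\Gamma,\\
\Gamma&::=\alpha\mid\hat1\mid\check0\mid\Gamma\CAP\Gamma\mid\Gamma\CUP\Gamma\mid\Gamma\IMP\Gamma\mid\Gamma\COIMP\Gamma\mid\NEG\Gamma\mid\CIR X\mid\DIA X.
\end{align*}
We call $\IMP,\COIMP,\LH,\RH,\DIA$ the \emph{adjoint connectives}. Each other structural connective has a \emph{logical counterpart}: that of $\NEG$ is $\dneg$, and the rest are obtained by dropping the accent. The letters $\varphi,\psi$ stand for formulas, and $U,V$ for structures, of either type.

In a sequent $U\vdash V$ both sides have the same type. The side $U$ is in \emph{precedent} position and $V$ is in \emph{succedent} position. Passing to an argument of a structural connective preserves the position, except that the argument of $\NEG$ and the first arguments of $\IMP$ and $\COIMP$ reverse it. A sequent is \emph{polarized} if connectives with a hat occur only in precedent position, and those with a check only in succedent position. The proofs below apply whether or not one requires all sequents to be polarized.

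\subsection{Rules}\label{ssec:rules}

We write $\Rightarrow$ between premises and conclusion, and $\Leftrightarrow$ for a pair of mutually inverse rules. The variables $X,Y,Z,W$ and $\Gamma,\Delta,\Sigma$ range over structures of types $\msf{DL}$ and $\msf K$ respectively. The calculus D.SM has the following rules.

\paragraph{Identity and cut.}
\[
p\vdash p,\qquad\qquad U\vdash\varphi,\ \ \varphi\vdash V\To U\vdash V.
\]

\paragraph{Lattice rules.}
Each of these also has a copy of type $\msf K$, with $1,0,\cap,\cup$ for $\top,\bot,\wedge,\vee$.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{@{}lll@{}}
\text{display}& X\AND Y\vdash Z\Iff Y\vdash X\IMP Z & X\vdash Y\OR Z\Iff Y\COIMP X\vdash Z\\
\text{unit}& X\vdash Y\Iff X\AND\TOP\vdash Y & X\vdash Y\Iff X\vdash Y\OR\BOT\\
\text{exchange}& X\AND Y\vdash Z\To Y\AND X\vdash Z & X\vdash Y\OR Z\To X\vdash Z\OR Y\\
\text{associativity}& (X\AND Y)\AND Z\vdash W & X\vdash(Y\OR Z)\OR W\\
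 & \qquad\Iff X\AND(Y\AND Z)\vdash W & \qquad\Iff X\vdash Y\OR(Z\OR W)\\
\text{weakening}& X\vdash Y\To X\AND Z\vdash Y & X\vdash Y\To X\vdash Y\OR Z\\
\text{contraction}& X\AND X\vdash Y\To X\vdash Y & X\vdash Y\OR Y\To X\vdash Y\\[3pt]
\text{operational}& \TOP\vdash\top & \bot\vdash\BOT\\
& \TOP\vdash X\To\top\vdash X & X\vdash\BOT\To X\vdash\bot\\
& X\vdash A,\ Y\vdash B\To X\AND Y\vdash A\wedge B & A\vdash X,\ B\vdash Y\To A\vee B\vdash X\OR Y\\
& A\AND B\vdash X\To A\wedge B\vdash X & X\vdash A\OR B\To X\vdash A\vee B
\end{array}
\]}

\paragraph{Rules for the unary connectives.}
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{@{}ll@{\qquad}l@{}}
\text{display}& \NEG\Gamma\vdash\Delta\Iff\NEG\Delta\vdash\Gamma & \Gamma\vdash\NEG\Delta\Iff\Delta\vdash\NEG\Gamma\\
& \CIR X\vdash\Gamma\Iff X\vdash\RH\Gamma & \Gamma\vdash\CIR X\Iff\LH\Gamma\vdash X\\
& X\vdash\BOX\Gamma\Iff\DIA X\vdash\Gamma\\[3pt]
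\text{structural}& (\mathrm{cont})\ \ \Gamma\vdash\Delta\Iff\NEG\Delta\vdash\NEG\Gamma & (\cir\Box)\ \ \Gamma\vdash\CIR\BOX\Delta\Iff\Gamma\vdash\Delta\\
& (\cir)\ \ X\vdash Y\To\CIR X\vdash\CIR Y & (\bullet)\ \ \LH\Gamma\vdash\RH\Delta\To\Gamma\vdash\Delta\\
& (\blacklozenge1)\ \ \hat1\vdash\Gamma\To\DIA\TOP\vdash\Gamma & (\Box0)\ \ X\vdash\BOX\check0\To X\vdash\BOT\\[3pt]
\text{operational}& \NEG\alpha\vdash\Gamma\To\dneg\alpha\vdash\Gamma & \Gamma\vdash\NEG\alpha\To\Gamma\vdash\dneg\alpha\\
& \CIR A\vdash\Gamma\To\cir A\vdash\Gamma & \Gamma\vdash\CIR A\To\Gamma\vdash\cir A\\
& \alpha\vdash\Gamma\To\Box\alpha\vdash\BOX\Gamma & X\vdash\BOX\alpha\To X\vdash\Box\alpha
\end{array}
\]}

\paragraph{Characteristic rules.}
The calculus D.L extends D.SM, for each additional axiom of $\msf L$, by the rule of the same name:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
\mathrm{LQM}& X\vdash Y\To X\vdash\BOX\CIR Y\\
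\mathrm{UQM}& \LH\DIA X\vdash Y\To X\vdash Y\\
\mathrm{DP}& \Gamma\CAP\Delta\vdash\Sigma\Iff\Delta\vdash\NEG\Gamma\CUP\Sigma\\
\mathrm{AP}& X\vdash\BOX\NEG\CIR Y\To X\AND Y\vdash\BOT\\
\mathrm{WS}& \DIA X\vdash\Delta\To\DIA(\BOX\NEG\CIR X\COIMP\TOP)\vdash\Delta.
\end{array}
\]
The six calculi of \cite{GLMP} come from the sets $\varnothing$, $\{\msf{LQM}\}$, $\{\msf{UQM}\}$, $\{\msf{DP}\}$, $\{\msf{DP},\msf{AP}\}$ and $\{\msf{DP},\msf{WS}\}$. As seen in Section \ref{sec:alg}, the last two sets axiomatize the same logics as $\msf{AP}$ and $\msf{WS}$ alone.

In a polarized sequent, the display and exchange rules isolate any argument of a structural connective heading either side. By iteration they \emph{display} any substructure: they reversibly make it the whole left or right side, according to its position. Moreover, every rule other than cut visibly has the following properties.
\begin{enumerate}
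\item[(P1)] Each structure variable of the rule occurs exactly once in the conclusion, and all its occurrences have the same position.
\item[(P2)] Outside the values of structure variables, formulas occur only in identity and the operational rules. In the conclusion, such a formula is a whole side and is called \emph{principal}. In a premise, it is a subformula of the principal formula.
\end{enumerate}
These properties, closure of the rules under substitution, and the reductions in Section \ref{ssec:cut} make D.L a \emph{proper} display calculus \cite{Wan,FGKPS}.

\section{Properties}\label{sec:prop}

In a heterogeneous algebra, a structural connective which has a logical counterpart is interpreted as that counterpart. In a perfect one the adjoint connectives can be interpreted too: $a\IMP(\cdot)$ is the right adjoint of meet with $a$, $a\COIMP(\cdot)$ is the left adjoint of join with $a$, $\DIA$ is the left adjoint of $e$, and $\LH,\RH$ are the left and right adjoints $h_\ell,h_r$ of $h$. Sequents are read as inequalities. A rule \emph{holds} if its premises imply its conclusion for all values of its variables.

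\begin{theorem}\label{thm:main}
Let $\msf L$ extend $\msf{SM}$ by any set of the five axioms, and let $A,B$ be $\mathcal L$-formulas.
\begin{enumerate}
\item \emph{Soundness.} Every rule of $\mathrm{D.L}$ holds in every perfect heterogeneous $\msf L$-algebra.
\item \emph{Completeness.} If $\msf L$ derives $A\vdash B$ (equivalently, if $A\vdash B$ is valid in all $\msf L$-algebras), then $\mathrm{D.L}$ derives $A^\tau\vdash B^\tau$.
\item \emph{Conservativity.} If $\mathrm{D.L}$ derives $A^\tau\vdash B^\tau$, then $\msf L$ derives $A\vdash B$.
\item \emph{Cut elimination and subformula property.} Every sequent derivable in $\mathrm{D.L}$ has a derivation without cut. All formulas in such a derivation are subformulas of formulas in its last sequent.
\end{enumerate}
\end{theorem}

\subsection{Soundness}

Applying display rules to their premises and conclusions turns UQM and WS into
\[
X\vdash\BOX\CIR Y\To X\vdash Y
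\qquad\text{and}\qquad
X\vdash\BOX\Delta\To\TOP\vdash\BOX\NEG\CIR X\OR\BOX\Delta.
\]
These forms are equivalent to the original ones, both in the calculus and in perfect algebras. We use them in this subsection and the next. Now no characteristic rule contains an adjoint connective, so all five make sense in every heterogeneous algebra.

\begin{lemma}\label{lem:corr}
A characteristic rule holds in a heterogeneous algebra $\bH$ if and only if the axiom of the same name is valid in $\bH_+$.
\end{lemma}
\begin{proof}
The rule DP says that $\gamma\cap\delta\le\sigma$ iff $\delta\le\gamma^*\cup\sigma$. This holds if $\bD$ is Boolean. Conversely, taking $\delta=1$ and $\sigma=\gamma$ gives $\gamma^*\cup\gamma=1$.

For the other rules use \eqref{eq:basic}, and write the value of $\Delta$ as $h(y)$. They say:
\[
\begin{array}{ll@{\qquad\quad}ll}
\mathrm{LQM}:& x\le y\To x\le y'', & \mathrm{AP}:& x\le y'\To x\wedge y=\bot,\\[2pt]
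\mathrm{UQM}:& x\le y''\To x\le y, & \mathrm{WS}:& x\le y''\To x'\vee y''=\top.
\end{array}
\]
Each conclusion remains true when $x$ decreases. So each rule is equivalent to the case in which its premise is an equality. That case is the axiom, using $y'''=y'$ for WS.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:corr} covers the characteristic rules. The display rules state adjunctions. The rules $(\cir\Box)$ and $(\Box0)$ hold because $he=\mathrm{id}$ and $e(0)=\bot$, and $(\blacklozenge1)$ holds because $1$ is the top element. For $(\bullet)$, if $h_\ell(\gamma)\le h_r(\delta)$, then $\gamma\le hh_\ell(\gamma)\le hh_r(\delta)\le\delta$. The remaining rules follow directly from the lattice laws, the monotonicity of $e$ and $h$, and the fact that $^*$ is an antitone involution.
\end{proof}

\subsection{Completeness}

Call a sequent \emph{plain} if it is polarized and contains no adjoint connective.

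\begin{lemma}\label{lem:plain}
Every sequent $\varphi\vdash\varphi$ is derivable in $\mathrm{D.L}$. Every plain sequent is interderivable with the result of replacing all its structural connectives by their logical counterparts.
\end{lemma}
\begin{proof}
If $\varphi$ is not a variable, let $\varphi^s$ be obtained by making its main connective structural. We derive $\varphi\vdash\varphi$ by induction, starting from the identity sequents of the immediate subformulas, if any. If the connective of $\varphi^s$ has a hat, one operational rule gives $\varphi^s\vdash\varphi$. If it has a check, one gives $\varphi\vdash\varphi^s$. If it has a tilde, (cont) or $(\cir)$ gives $\varphi^s\vdash\varphi^s$, and hence both $\varphi^s\vdash\varphi$ and $\varphi\vdash\varphi^s$. In each case one more operational rule gives $\varphi\vdash\varphi$.

Cutting with the sequents just obtained inverts the operational rules
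\[
\varphi^s\vdash V\To\varphi\vdash V\quad\text{(hat or tilde)},\qquad
U\vdash\varphi^s\To U\vdash\varphi\quad\text{(check or tilde)}.
\]
In a plain sequent, an innermost structural connective heads some $\varphi^s$. Display it, replace it by $\varphi$ using one of these rules, and undo the display. This reversibly removes one structural connective. Repeat until none is left.
\end{proof}

\begin{proposition}\label{prop:model}
The formulas, ordered by derivability in $\mathrm{D.L}$ and taken modulo interderivability, form a heterogeneous $\msf L$-algebra.
\end{proposition}
\begin{proof}
Write $\varphi\le\psi$ if $\varphi\vdash\psi$ is derivable. By Lemma \ref{lem:plain} and cut, this is a preorder on each type. Let $\bL$ and $\bD$ be the quotient posets.

For any structure $X$, the set of all $A$ with $X\vdash A$ derivable is upward closed by cut. It contains $\top$, by weakening, exchange and unit applied to $\TOP\vdash\top$. It is closed under $\wedge$, by the right rule for $\wedge$ and contraction. Also $A\wedge B\le A$ and $A\wedge B\le B$, by weakening, exchange and the left rule for $\wedge$. The same holds dually and in type $\msf K$. Hence $\bL$ and $\bD$ are bounded lattices, and for every structure $U$,
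\begin{equation}\label{eq:filter}
\{\varphi: U\vdash\varphi\text{ is derivable}\}\text{ is a filter},\qquad
\{\varphi:\varphi\vdash U\text{ is derivable}\}\text{ is an ideal}.
\end{equation}
By $(\cir)$, (cont) and the operational rules, $\Box$ and $\cir$ induce monotone maps $e$ and $h$, and $\dneg$ induces an antitone map $^*$.

A map $f$ between bounded lattices preserves finite joins if every set $\{x:f(x)\le c\}$ is an ideal, since then $f(\bigvee_i x_i)\le c$ iff $f(x_i)\le c$ for all $i$. The dual holds for finite meets. By Lemma \ref{lem:plain} and the display rules, we have the following equivalences of derivability:
\[
\begin{array}{r@{\ \Iff\ }l@{\qquad\quad}r@{\ \Iff\ }l}
A\wedge B\vdash C & B\vdash A\IMP C, & \cir A\vdash\alpha & A\vdash\RH\alpha,\\[2pt]
A\vdash\Box\alpha & \DIA A\vdash\alpha, & \alpha\vdash\cir A & \LH\alpha\vdash A.
\end{array}
\]
So by \eqref{eq:filter}, the maps $A\wedge(\cdot)$ and $h$ preserve finite joins, and $e$ and $h$ preserve finite meets. In particular $\bL$ is distributive, and likewise so is $\bD$.

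By Lemma \ref{lem:plain} again, every display, structural or characteristic rule without adjoint connectives holds in $(\bL,\bD,e,h)$: substitute formulas for its variables. The two display rules for $\NEG$, applied to $\alpha^*\le\alpha^*$, give $\alpha^{**}=\alpha$. The rule $(\cir\Box)$ gives $he=\mathrm{id}$, and $(\Box0)$ gives $e(0)=\bot$. Thus we have a heterogeneous algebra in which the characteristic rules of D.L hold. By Lemma \ref{lem:corr} it is a heterogeneous $\msf L$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Proposition \ref{prop:sem}, $A^\tau\vdash B^\tau$ is valid in the algebra of Proposition \ref{prop:model}. Evaluating each formula at its own class shows that this sequent is derivable.
\end{proof}

\subsection{Conservativity}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Finite heterogeneous algebras are perfect. So by soundness, a derivable sequent $A^\tau\vdash B^\tau$ is valid in every finite heterogeneous $\msf L$-algebra. By Proposition \ref{prop:sem}, $\msf L$ derives $A\vdash B$.
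\end{proof}

\subsection{Cut elimination and subformula property}\label{ssec:cut}

Here the rules are exactly those of Section \ref{ssec:rules}. Call a sequent \emph{cut-free} if it has a derivation without cut. Call it \emph{right principal} (resp.\ \emph{left principal}) if it has such a derivation in whose last step the right (resp.\ left) side is a principal formula.

\begin{lemma}\label{lem:subst}
Fix $\varphi$ and $V$ of the same type. Suppose that $U\vdash V$ is cut-free whenever $U\vdash\varphi$ is right principal. Then $U\vdash V$ is cut-free whenever $U\vdash\varphi$ is cut-free. The same holds with left and right interchanged.
\end{lemma}
\begin{proof}
We show more: a cut-free sequent stays cut-free when any chosen succedent occurrences of $\varphi$, as a substructure, are replaced by $V$. Argue by induction on the derivation, and consider its last rule.

First make those replacements which lie inside the values of structure variables. By (P1), this gives the conclusion of another instance of the same rule, whose premises arise from the old ones by replacing succedent occurrences of $\varphi$. These premises are cut-free by induction, and hence so is the conclusion. By (P2), the only chosen occurrence which can remain is a principal formula on the right. In that case we have just derived a right principal sequent $U\vdash\varphi$, and the hypothesis gives $U\vdash V$. The other statement is symmetric.
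\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We show by induction on $\varphi$ that if $U\vdash\varphi$ and $\varphi\vdash V$ are cut-free, then so is $U\vdash V$. By Lemma \ref{lem:subst} we may assume that $U\vdash\varphi$ is right principal. For this $U$, by the symmetric statement, we may also assume that $\varphi\vdash V$ is left principal. The premises of the two last steps are cut-free, and the induction hypothesis allows us to cut on proper subformulas of $\varphi$.
\begin{itemize}
\item If $\varphi=p$, then $U=V=p$.
\item If $\varphi=\top$, then $U=\TOP$, and $U\vdash V$ is the premise of $\top\vdash V$.
\item If $\varphi=A\wedge B$, then $U=X\AND Y$, and the premises are $X\vdash A$, $Y\vdash B$ and $A\AND B\vdash V$. Displaying $B$, cutting, and undoing the display gives $A\AND Y\vdash V$. Doing the same with $A$ gives $X\AND Y\vdash V$.
\item If $\varphi=\Box\alpha$, then $V=\BOX\Delta$, and the premises give $\DIA U\vdash\alpha$ and $\alpha\vdash\Delta$. Hence $\DIA U\vdash\Delta$, and so $U\vdash\BOX\Delta$.
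\item If $\varphi=\cir A$, the premises give $\LH U\vdash A$ and $A\vdash\RH V$. Cut and apply $(\bullet)$.
\item If $\varphi=\dneg\alpha$, the premises give $\NEG V\vdash\alpha$ and $\alpha\vdash\NEG U$. Cut and apply (cont).
\end{itemize}
The cases of $\bot$ and $\vee$ are dual to those of $\top$ and $\wedge$, and the cases of $1,0,\cap,\cup$ are their copies in type $\msf K$. Cuts can therefore be removed from any derivation, topmost first. The subformula property follows from (P1) and (P2).
\end{proof}

\end{document}
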